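\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\FG}{\operatorname{F\mathbf{G}}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mx}[1]{#1^{\mathfrak{m}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\phi}{\varphi}

\title[The finite basis problem for $F$-inverse monoids]{The finite basis problem\\ for $F$-inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With the operation that sends each element to the maximum of its $\sigma$-class, $F$-inverse monoids form a variety. We solve the finite basis problem for the finite members of this variety whose maximum group quotient is nilpotent. Such a monoid is finitely based if and only if it satisfies two explicit identities, and otherwise it lies in no finitely based variety generated by a finite $F$-inverse monoid. For arbitrary group quotients, we solve the problem for the universal $F$-inverse monoids over finite groups and for the monoids whose subgroups outside the minimum ideal are trivial. The least order of a non-finitely based $F$-inverse monoid is eight.
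\end{abstract}

\maketitle

\section{Introduction}

An inverse monoid is $F$-inverse if every element $a$ lies below a greatest element $\mx{a}$ of its class modulo the minimum group congruence $\sigma$. Finite monoids of this kind are abundant: Auinger, Bitterlich and Otto \cite{ABO} proved that every finite inverse monoid has a finite $F$-inverse cover, answering a question of Henckell and Rhodes. Kinyon \cite{Kinyon} noticed that $F$-inverse monoids form a variety once $a\mapsto\mx{a}$ is counted among the operations, and Auinger, Kudryavtseva and Szendrei \cite{AKS} described the free objects of that variety. Later work has dealt with its universal objects \cite{KLF}, presentations \cite{Szakacs} and congruences \cite{LF}. Our references for inverse monoids, universal algebra and varieties of groups are Lawson \cite{Lawson}, Burris--Sankappanavar \cite{Burris} and Neumann \cite{Neumann}.

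A basic question about any variety is which of its finite members have a finite basis of identities. All finite groups do, by the theorem of Oates and Powell \cite{OP}. Some finite inverse monoids do not, as Kleiman \cite{Kleiman} showed, and for finite algebras in general the question is undecidable by McKenzie \cite{McKenzie}. As far as we know, it has not been studied for $F$-inverse monoids in the enriched signature. The answer cannot be read off from the underlying monoids, see Section \ref{sect:remark}.

Write $e$ for the term $zz^{-1}$ and ${}^{w}e$ for $\mx{w}e(\mx{w})^{-1}$, and consider the laws
\begin{align}
{}^{[x,y]}e&=e, \tag{A}\label{A}\\
e\cdot{}^{x}e\cdot{}^{y}e&\le{}^{xy^{-1}}e. \tag{C}\label{C}
\end{align}
The main result of the paper (Theorem \ref{thm:main}) states that \emph{a finite $F$-inverse monoid $S$ for which $S/\sigma$ is nilpotent is finitely based if and only if it satisfies \eqref{A} and \eqref{C}}. Both implications are proved in a stronger form. The two laws guarantee a finite basis whatever the group $S/\sigma$ is (Section \ref{sect:positive}). If one of them fails over some nilpotent subgroup of $S/\sigma$, then no finite $F$-inverse monoid whose variety contains $S$ is finitely based (Section \ref{sect:negative}). We do not solve the problem for all finite $F$-inverse monoids; the remaining case is described in Section \ref{sect:remark}.

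In Section \ref{sect:applications} we treat several families with unrestricted group quotient. The universal monoids of \cite{AKS} over a finite group $G$ are finitely based precisely when $|G|\le 2$. No finite $F$-inverse cover of a symmetric inverse monoid of degree at least three is finitely based. We also classify the finitely based monoids among those having only trivial subgroups outside the minimum ideal, and we determine the least order of a non-finitely based $F$-inverse monoid.

Section \ref{sect:rules} uses the free $F$-inverse monoid to translate identities into Horn rules about a group with two distinguished subsets. This is an equational counterpart of the description of $F$-inverse monoids by closure operators on Cayley graphs, due to Szak\'acs \cite{Szakacs}; see also \cite{KLF}. The idea of encoding Horn sentences by identities appears, for flat algebras, in Jackson \cite{Jackson}, where it is combined with Ol'shanski\u{\i}'s theorem \cite{Olshanskii} on quasi-identities of finite groups. Proposition \ref{prop:nilpotent} is a form of the obstruction behind that theorem, which we prove directly in the version needed here. Graphs and hypergraphs of large girth and chromatic number, which we use in Proposition \ref{prop:noncoset}, are an established source of non-finite basis results, see for instance Jackson, Ren and Zhao \cite{JRZ}. Notation and cited results are collected in Section \ref{sect:prelim}.

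\section{Preliminaries}\label{sect:prelim}

Morphisms are written on the right. We denote by $\FG_n$ the free group of rank $n$, by $K'$ the commutator subgroup of a group $K$, and by $\var A$ the variety generated by an algebra $A$.

\subsection{$F$-inverse monoids}
All $F$-inverse monoids are taken in the signature $(\cdot,{}^{-1},\mx{},1)$, in which they form a finitely based variety \cite{Kinyon,AKS}. Throughout, $S$ is an $F$-inverse monoid, $E$ is its semilattice of idempotents, $G=S/\sigma$, and $m_g$ is the maximum element of the class $g\in G$. We have $m_1=1$, $m_{g^{-1}}=m_g^{-1}$ and $m_gm_h=m_gm_g^{-1}m_{gh}$, and every $s$ in the class $g$ equals $ss^{-1}m_g$. Put ${}^{g}e=m_gem_g^{-1}$ for $g\in G$ and $e\in E$. Then
\begin{equation}\label{eq:action}
{}^{g}(ef)={}^{g}e\cdot{}^{g}f,\qquad {}^{g}({}^{h}e)={}^{g}1\cdot{}^{gh}e,\qquad ses^{-1}=ss^{-1}\cdot{}^{s\sigma}e.
\end{equation}
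For a subgroup $H$ of $G$, the set $S_H=\{s\in S: s\sigma\in H\}$ is an $F$-inverse submonoid with semilattice $E$ and maximum group quotient $H$.

\begin{lemma}\label{lem:UZ}
Let $S$ be finite, and put
\[U=\{g\in G:{}^{g}1=1\},\qquad Z=\{g\in G: e\le{}^{g}e\text{ for all }e\in E\}.\]
Then $U$ and $Z$ are subgroups of $G$, and ${}^{gh}e={}^{h}e$ for all $g\in Z$, $h\in G$ and $e\in E$. Moreover, $S$ satisfies \eqref{A} if and only if $G'\subseteq Z$.
\end{lemma}

\begin{proof}
If $g\in U$ then ${}^{gh}e={}^{g}({}^{h}e)$ by \eqref{eq:action}, so $U$ is a subgroup. If $g\in Z$ then $g\in U$, whence $m_g$ is a unit of the finite monoid $S$. Thus $e\mapsto{}^{g}e$ is an automorphism of the finite poset $E$. As $e\le{}^{g}e$ for all $e$, it is the identity. The assertions follow.
\end{proof}

\subsection{Universal objects}
For an $X$-generated group $G$, the monoid $F(G)$ of \cite{AKS} consists of the pairs $(\Gamma,g)$ where $\Gamma$ is a finite subgraph of the Cayley graph of $G$ having $1$ and $g$ among its vertices. The operations are $(\Gamma,g)(\Xi,h)=(\Gamma\cup g\Xi,gh)$ and $\mx{(\Gamma,g)}=(\{1,g\},g)$. The pairs without edges form the Birget--Rhodes expansion $\BR(G)$ in the model of \cite{Szendrei}. The universal perfect monoid $P(G)$ is the semidirect product of the free semilattice monoid on $G\times X$ by $G$.

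\begin{theorem}[\cite{AKS}]\label{thm:free}
If $G$ is the free group on $X$, then $F(G)$ is the free $F$-inverse monoid on $X$. The generator $x$ is represented by $(\Gamma_x,x)$, where $\Gamma_x$ is spanned by the edge $(1,x)$.
\end{theorem}

\subsection{Finite bases}
As in Volkov \cite{Volkov}, we call a finite $F$-inverse monoid \emph{strongly non-finitely based} if it belongs to no finitely based variety generated by a finite $F$-inverse monoid. This property clearly passes from an $F$-inverse submonoid to the whole monoid. We shall use the following results.

\begin{theorem}\label{thm:cited}\leavevmode
\begin{enumerate}
\item \textup{(\cite{OP})} The laws of every finite group are finitely based.
\item \textup{(\cite{Olshanskii})} The quasi-identities of a finite group are finitely based if and only if all its Sylow subgroups are abelian.
\item \textup{(\cite{Erdos})} For all $d,\ell$ there is a finite graph of chromatic number greater than $\ell$ which has no cycle of length at most $d$.
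\end{enumerate}
\end{theorem}

\section{Identities as rules on groups}\label{sect:rules}

\subsection{Rules}
A \emph{rule in $n$ variables} is an expression $A\vdash c$ (first type) or $A;B\vdash c$ (second type), where $A$ and $B$ are finite subsets of $\FG_n$, $1\in A$ and $c\in\FG_n$. We say that $S$ \emph{satisfies} the rule if, respectively,
\begin{equation}\label{eq:rule}
\prod_{a\in A}{}^{a\phi}1\le{}^{c\phi}1\qquad\text{or}\qquad \prod_{a\in A}{}^{a\phi}1\prod_{b\in B}{}^{b\phi}e\le{}^{c\phi}e
\end{equation}
for all morphisms $\phi\colon\FG_n\to G$ and all $e\in E$. Every rule amounts to an identity of $F$-inverse monoids. So does every law $w=1$ imposed on $S/\sigma$, namely to $\mx{w}=1$. The converse holds as well.

\begin{proposition}\label{prop:rules}
Every identity in $n$ variables is equivalent, for $F$-inverse monoids $S$, to the conjunction of a law for $S/\sigma$ and finitely many rules in $n$ variables.
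\end{proposition}

\begin{proof}
Since $s=ss^{-1}\mx{s}$, the identity $u=v$ is equivalent to the three laws $\mx{u}=\mx{v}$, $uu^{-1}\le vv^{-1}$ and $vv^{-1}\le uu^{-1}$. The first is a law for $S/\sigma$, and by symmetry it suffices to treat the second.

Let $\Gamma$ and $\Xi$ be the graphs of $u$ and $v$ in $F(\FG_n)$. Let $A$ be the vertex set of $\Gamma$, and for a variable $x$ let $B_x$ be the set of all $b$ for which $(b,x)$ is an edge of $\Gamma$. Then $1\in A$ and $B_x\cup B_xx\subseteq A$. By Theorem \ref{thm:free}, all $F$-inverse monoids satisfy
\[uu^{-1}=\prod_{a\in A}{}^{a}1\prod_x\prod_{b\in B_x}{}^{b}(xx^{-1}),\]
and there is a corresponding formula for $vv^{-1}$.

The assignments of the variables in $S$ are the mappings $x\mapsto e_xm_{x\phi}$, with $e_x\in E$ and $\phi\colon\FG_n\to G$ arbitrary. By \eqref{eq:action}, such an assignment gives ${}^{b}(xx^{-1})$ the value ${}^{b\phi}e_x\cdot{}^{(bx)\phi}1$. Hence $uu^{-1}\le vv^{-1}$ says that
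\[\prod_{a\in A}{}^{a\phi}1\prod_x\prod_{b\in B_x}{}^{b\phi}e_x\]
lies below ${}^{c\phi}1$ for each vertex $c$ of $\Xi$, and below ${}^{c\phi}e_x$ for each edge $(c,x)$ of $\Xi$. In each of these inequalities the left side is largest when every $e_y$ absent from the right side equals $1$. So they are equivalent to the rules $A\vdash c$ and $A;B_x\vdash c$, respectively.
\end{proof}

Substituting $1$ and ${}^{y}e$ for $e$ in \eqref{eq:rule}, where $y$ is a new variable, we see that
\begin{equation}\label{eq:derived}
\text{if $S$ satisfies }A;B\vdash c\text{ then it satisfies }A\cup B\vdash c\ \text{ and }\ A\cup B;By\vdash cy.
\end{equation}
Sending all variables to $1$ shows that a rule $A;\varnothing\vdash c$ can be satisfied by $S$ only if $S$ is a group.

\subsection{Frames}
A \emph{frame} is a triple $(K,V,W)$ in which $K$ is a group and $W\subseteq V\subseteq K$. It \emph{satisfies} the rule $A\vdash c$, respectively $A;B\vdash c$, if for all morphisms $\phi\colon\FG_n\to K$ and all $k\in K$,
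\[k(A\phi)\subseteq V\Rightarrow k(c\phi)\in V,\qquad\text{respectively}\qquad k(A\phi)\subseteq V,\ k(B\phi)\subseteq W\Rightarrow k(c\phi)\in W.\]
The \emph{frames of $S$} are the triples $(G,V_f,W_{f,e})$ with $e,f\in E$, where
\[W_{f,e}=\{g\in G: f\le{}^{g}e\}\qquad\text{and}\qquad V_f=W_{f,1}.\]
Note that $1\in V_f$.

\begin{lemma}\label{lem:frames}
The monoid $S$ satisfies a rule if and only if all its frames do. It suffices to test the frames with $k=1$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:rule} says that every $f\in E$ below its left side is below its right side. This is the case $k=1$.

For arbitrary $k$, the premise forces $k\in V_f$ because $1\in A$. Conjugation by $m_k$ is an order isomorphism from the idempotents below ${}^{k^{-1}}1$ onto those below ${}^{k}1$, and it takes $f'={}^{k^{-1}}f$ to $f$. Hence $f'\le{}^{g}e$ if and only if $f\le{}^{k}({}^{g}e)$, that is, if and only if $f\le{}^{kg}e$. So $(G,k^{-1}V_f,k^{-1}W_{f,e})=(G,V_{f'},W_{f',e})$ is again a frame of $S$.
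\end{proof}

In particular, $S$ satisfies \eqref{C} if and only if every set $W_{f,e}$ which contains $1$ is a subgroup.

With $S$ fixed, we call a frame \emph{admissible} if it satisfies all rules satisfied by $S$, and \emph{$n$-admissible} if it satisfies all such rules in $n$ variables. The frames of $S$ are admissible.

\begin{lemma}\label{lem:closure}
Admissibility and $n$-admissibility are preserved under the following operations:
\begin{enumerate}
\item passing from $(K,V,W)$ to a translate $(K,kV,kW)$;
\item intersecting frames over the same group;
\item taking the preimage under a morphism $L\to K$, in particular restricting to a subgroup;
\item factoring out a normal subgroup $N$, if $V$ and $W$ are unions of cosets of $N$;
\item passing from $(K,V,W)$ to $(K,V,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three items are immediate, and the fourth holds because morphisms from $\FG_n$ to $K/N$ lift to $K$. The last follows from \eqref{eq:derived}.
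\end{proof}

\subsection{The monoid of a frame}
We now pass from frames back to monoids.

\begin{proposition}\label{prop:monoid}
Let $(K,V,W)$ be an $(n+1)$-admissible frame with $K$ finite. There is a finite $F$-inverse monoid $T$ with $T/\sigma\cong K$ such that
\begin{enumerate}
\item every rule satisfied by $T$ is satisfied by $(K,V,W)$;
\item every rule in $n$ variables satisfied by $S$ is satisfied by $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cE$ consist of all intersections of sets of the form $V\cap Vl$ and $V\cap Wl$ with $l\in K$. Put
\[T=\{(X,k)\in\cE\times K: Xk\subseteq V\},\qquad (X,k)(Y,l)=(X\cap Yk^{-1},kl).\]
This is an inverse monoid with identity element $(V,1)$ and inversion $(X,k)^{-1}=(Xk,k^{-1})$. Two elements are $\sigma$-related precisely when their second components agree, and the natural order within a $\sigma$-class is inclusion of first components. Thus $T$ is $F$-inverse, with $m_k=(V\cap Vk^{-1},k)$.

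We have ${}^{g}(Y,1)=(V\cap Yg^{-1},1)$. Inserting this in \eqref{eq:rule} shows that $T$ satisfies a rule if and only if all the frames $(K,V,Y)$ with $Y\in\cE$ do. Since $W\in\cE$, this gives (1).

For (2) we need these frames to be $n$-admissible. By items (2) and (5) of Lemma \ref{lem:closure}, it is enough to consider $Y=V\cap Wl$. Rules of the first type do not involve $Y$. Let $A;B\vdash c$ be a rule in $n$ variables satisfied by $S$, and let $k(A\phi)\subseteq V$ and $k(B\phi)\subseteq V\cap Wl$. Apply to $(K,V,W)$ the two rules obtained in \eqref{eq:derived}, with $y\phi=l^{-1}$. They give $k(c\phi)\in V$ and $k(c\phi)l^{-1}\in W$, as required.
\end{proof}

Call a subset $D$ of a group $K$ \emph{$\ell$-deficient} if $1\in D$ and, for some $r$, there are a finite set $B\subseteq\FG_r$ and an element $c\in\FG_r$ with the following properties:
\begin{itemize}
\item $c\phi\in B\phi$ for every morphism $\phi$ from $\FG_r$ to a group of order at most $\ell$;
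\item $B\psi\subseteq D$ and $c\psi\notin D$ for some morphism $\psi\colon\FG_r\to K$.
\end{itemize}
The rule $\{1\};B\vdash c$ then holds in every $F$-inverse monoid whose maximum group quotient has order at most $\ell$, but fails in every frame $(K,V,D)$.

\begin{corollary}\label{cor:criterion}
Let $S$ be finite. Suppose that for all $d,\ell$ there are a finite group $K\in\var G$ and a frame $(K,V,D)$ such that $D$ is $\ell$-deficient and, on every subset of $K$ with at most $d$ elements, $(K,V,D)$ agrees with some admissible frame. Then $S$ is strongly non-finitely based.
\end{corollary}

\begin{proof}
Suppose that $S\in\var S_1$, where $S_1$ is finite and has a basis of identities in $n$ variables. Let $\ell=|S_1/\sigma|$, let $d$ be the order of the free group of rank $n+1$ in $\var G$, and take $(K,V,D)$ as in the hypothesis. An instance of a rule in $n+1$ variables involves only one coset of an $(n+1)$-generated subgroup of $K$, hence at most $d$ elements. So the frame is $(n+1)$-admissible.

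By Propositions \ref{prop:rules} and \ref{prop:monoid}, the monoid $T$ of this frame satisfies all identities of $S$ in $n$ variables, and therefore lies in $\var S_1$. But $T$ violates the rule $\{1\};B\vdash c$ given by the deficiency of $D$, and this rule holds in $S_1$.
\end{proof}

\section{Two laws which guarantee a finite basis}\label{sect:positive}

In this section $G$ may be any finite group. The laws \eqref{A} and \eqref{C} make rules linear, and duality then bounds the number of premises needed.

\begin{proposition}\label{prop:bounded}
Let $S$ be finite and satisfy \eqref{A} and \eqref{C}, and put $n=2|E|^2|G|^2+1$. Then every $n$-admissible frame is admissible.
\end{proposition}

\begin{proof}
Write $\overline{G}=G/G'$ additively and let $q$ be its exponent. By Lemma \ref{lem:UZ}, each set $W_{f,e}$ is a union of cosets of $G'$. Whenever $1\in W_{f,e}$, the images $\overline{V}_f$ and $\overline{W}_{f,e}$ in $\overline{G}$ are subgroups, by \eqref{C}. Also, $S$ satisfies the rules
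\begin{equation}\label{eq:linear}
\{1,x,y\}\vdash xy^{-1},\qquad \{1\};\{1,x,y\}\vdash xy^{-1},\qquad \{1\}\vdash w,\qquad \{1\};\{1\}\vdash w,
\end{equation}
where $w$ is $[x,y]$ or $x^q$.

Suppose that an $n$-admissible frame violates a rule satisfied by $S$. If the rule is $A;\varnothing\vdash c$, then $S$ is a group and satisfies $\{1\};\varnothing\vdash 1$. In that case the two subsets of the frame coincide, and the frame violates $A\vdash c$, which also holds in $S$. So the rule may be taken to be of the first type, or of the form $A;B\vdash c$ with $B\ne\varnothing$. We treat the latter case. The former is obtained by using only $e=1$ and omitting all premises and terms which refer to $B$ and $W$.

Multiplying $A$, $B$ and $c$ on the left by the inverse of an element of $B$, and adding $1$ to $A$, we may assume that $1\in B$. After a translation and passage to a preimage, the frame is $(\FG_r,V,W)$ with $A\subseteq V$, $B\subseteq W$ and $c\notin W$. By \eqref{eq:linear}, $V$ and $W$ are subgroups containing all commutators and all $q$-th powers. Factoring these out, we obtain an $n$-admissible frame $(K,V,W)$ in which $K$ is a free $\mathbb{Z}/q$-module of finite rank, $W\subseteq V$ are submodules, and $c\notin W$.

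Fix $e,f\in E$ with $1\in W_{f,e}$. Every morphism $K\to\overline{G}$ lifts to a morphism $\FG_r\to G$, and $S$ satisfies the rule. Therefore
\begin{equation}\label{eq:compatible}
V\phi\subseteq\overline{V}_f\ \text{ and }\ W\phi\subseteq\overline{W}_{f,e}\quad\text{imply}\quad c\phi\in\overline{W}_{f,e}
\end{equation}
for all $\phi\in\Hom(K,\overline{G})$. For $k\in K$ and a character $\psi\colon\overline{G}\to\mathbb{Q}/\mathbb{Z}$, let $\langle k,\psi\rangle$ be the character $\phi\mapsto k\phi\psi$ of the finite abelian group $\Hom(K,\overline{G})$. It is additive in $k$. The premise of \eqref{eq:compatible} describes the common kernel of the characters $\langle v,\psi\rangle$ with $v\in V$, $\psi\in\overline{V}_f^{\perp}$ and $\langle w,\psi\rangle$ with $w\in W$, $\psi\in\overline{W}_{f,e}^{\perp}$. Here $\perp$ denotes the annihilator.

A character which vanishes on the common kernel of a set of characters belongs to the group they generate. Collecting terms with the same $\psi$, we find for every $\chi\in\overline{W}_{f,e}^{\perp}$ an equation
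\begin{equation}\label{eq:dual}
\langle c,\chi\rangle=\sum_{\psi\in\overline{V}_f^{\perp}}\langle v_\psi,\psi\rangle+\sum_{\psi\in\overline{W}_{f,e}^{\perp}}\langle w_\psi,\psi\rangle,\qquad v_\psi\in V,\ w_\psi\in W.
\end{equation}
Choose one such equation for each triple $(e,f,\chi)$. Let $A_1\subseteq V$ consist of $0$ and all the $v_\psi$ which occur, and let $B_1\subseteq W$ consist of $0$ and all the $w_\psi$. The set $A_1\cup B_1\cup\{c\}$ has at most $n$ non-zero elements. By the Smith normal form, it lies in a free direct summand $L$ of $K$ of rank at most $n$. Writing its elements as words in a basis of $L$, with $0$ as the empty word, we obtain a rule $A_1;B_1\vdash c$ in $n$ variables which fails in $(K,V,W)$.

On the other hand, $S$ satisfies this rule. Indeed, suppose that a morphism $\FG_n\to G$ maps $A_1$ into $V_f$ and $B_1$ into $W_{f,e}$. Then $1\in W_{f,e}$. The induced morphism $L\to\overline{G}$ extends to some $\phi\colon K\to\overline{G}$, and evaluating \eqref{eq:dual} at $\phi$ gives $c\phi\chi=0$ for all $\chi\in\overline{W}_{f,e}^{\perp}$. Hence $c\phi\in\overline{W}_{f,e}$. This contradicts $n$-admissibility.
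\end{proof}

\begin{theorem}\label{thm:positive}
Every finite $F$-inverse monoid satisfying \eqref{A} and \eqref{C} is finitely based.
\end{theorem}

\begin{proof}
Take a finite basis for the variety of $F$-inverse monoids, the identities $\mx{w}=1$ for a finite basis of laws $w=1$ of $G$, and the rules in $n$ variables satisfied by $S$, with $n$ as above. Modulo the laws of $G$ there are only finitely many such rules, because $\var G$ is locally finite.

Let $T$ satisfy all of these. Then $T/\sigma\in\var G$, and the frames of $T$ are $n$-admissible, hence admissible. By Lemma \ref{lem:frames} and Proposition \ref{prop:rules}, $T$ satisfies every identity of $S$.
\end{proof}

\section{Monoids without a finite basis}\label{sect:negative}

We construct deficient sets for use in Corollary \ref{cor:criterion}, first from a failure of \eqref{C} and then from a failure of \eqref{A}.

\subsection{Sets which are not cosets}
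Let $H$ be a finite abelian group, written additively, and let $C\subseteq H$ be non-empty. A \emph{period} of $C$ is an element $h$ with $C+h=C$. We call the pair $(H,C)$ \emph{minimal} if
\begin{itemize}
\item $C$ is not a coset of a subgroup,
\item $C$ has no non-zero period, and
\item $C$ meets each coset of a proper subgroup of $H$ in a coset or in the empty set.
\end{itemize}
Every pair in which $C$ is not a coset can be reduced to a minimal one by translating, restricting to subgroups and factoring out periods. In a minimal pair, $C-c$ generates $H$ for every $c\in C$.

\begin{lemma}\label{lem:minimal}
Let $(H,C)$ be minimal and let $q$ be the exponent of $H$. Suppose that $\lambda_0,\dots,\lambda_d\in\mathbb{Z}/q$ have sum $1$ and that $\sum_i\lambda_ic_i\in C$ for all $c_0,\dots,c_d\in C$. Then only one of the $\lambda_i$ is non-zero.
\end{lemma}

\begin{proof}
Suppose first that some $\lambda_i$ is invertible. For every choice of the $c_j$ with $j\ne i$, the subset $\lambda_iC+\sum_{j\ne i}\lambda_jc_j$ of $C$ has $|C|$ elements and so equals $C$. Varying a single $c_j$, we see that $\lambda_j(C-C)$ consists of periods. Hence $\lambda_jH=0$ for all $j\ne i$.

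If no $\lambda_i$ is invertible, then each $\lambda_iH$ is a proper subgroup. For $c\in C$, the set $C\cap(c+\lambda_iH)$ is therefore a coset. It contains $c+\lambda_i(C-c)$, hence all of $c+\lambda_iH$. Thus $\lambda_iH$ consists of periods and $\lambda_i=0$ for every $i$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:noncoset}
Let $(H,C)$ be minimal. For all $d,\ell$ there are a finite group $K\in\var H$ and an $\ell$-deficient set $D\subseteq K$ with the following property. Any $d$ elements of $D$ lie in a subset of $D$ which is an intersection of preimages of translates of $C$ under morphisms $K\to H$.
\end{proposition}

\begin{proof}
Take a graph as in Theorem \ref{thm:cited}(3) and orient its edges. Let $K$ be the free $\mathbb{Z}/q$-module on a letter $a$ and one letter $x_u$ for each vertex $u$, where $q$ is the exponent of $H$. Let $D$ consist of $0$ and the elements $a+x_u-x_v$ for the edges $(u,v)$. Then $a\notin D$. Under any assignment of the letters in a group of order at most $\ell$, some edge has equal values at its ends, so that one of the words $ax_ux_v^{-1}$ takes the same value as $a$. Hence $D$ is $\ell$-deficient.

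Let $Y=\{0,b_1,\dots,b_t\}\subseteq D$, where $t\le d$ and the $b_i$ are distinct and non-zero. The corresponding edges form a forest, so $b_1,\dots,b_t$ belong to a basis of $K$. Given $w\in K\setminus Y$, we find a morphism $K\to H$ and a translate of $C$ which contains the image of $Y$ but not that of $w$.

If $w$ is not in the span of the $b_i$, some morphism kills all $b_i$ and sends $w$ to an element $h\ne0$. As $h$ is not a period, some translate of $C$ contains $0$ but not $h$.

Otherwise $w=\sum_{i\ge1}\lambda_ib_i$. Put $\lambda_0=1-\sum_{i\ge1}\lambda_i$. Since $w\notin Y$, at least two of $\lambda_0,\dots,\lambda_t$ are non-zero. By Lemma \ref{lem:minimal}, there are $c_0,\dots,c_t\in C$ with $\sum_{i\ge0}\lambda_ic_i\notin C$. A morphism with $b_i\mapsto c_i-c_0$ maps $Y$ into $C-c_0$ and $w$ outside it.
\end{proof}

\subsection{Non-abelian nilpotent groups}
We begin with a standard character sum. Matrices over $\mathbb{F}_p$ are identified with bilinear forms.

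\begin{lemma}\label{lem:forms}
Let $\cC$ be a space of $I\times J$ matrices over $\mathbb{F}_p$ of dimension at most $t$, all of whose non-zero members have rank at least $2t+4$. If a form $M$ vanishes at every pair of vectors at which all members of $\cC$ vanish, then $M\in\cC$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive complex $p$-th root of unity. The mean value of $\zeta^{C(\alpha,\beta)}$ over all pairs $(\alpha,\beta)$ is $p^{-\rk C}$. Hence the proportion of pairs at which a space $\cD$ of forms vanishes is $|\cD|^{-1}\sum_{C\in\cD}p^{-\rk C}$. By hypothesis this proportion is the same for $\cC$ and for $\cC+\mathbb{F}_pM$. If $M\notin\cC$, it follows that
\[\sum_{C\in M+\cC}p^{-\rk C}=\sum_{C\in\cC}p^{-\rk C}\ge1.\]
But $M+\cC$ does not contain $0$, and at most one of its members has rank less than $t+2$. So the left side is at most $p^{-1}+p^{-2}<1$, a contradiction.
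\end{proof}

\begin{proposition}\label{prop:nilpotent}
Let $H$ be a finite non-abelian nilpotent group. For all $d,\ell$ there are a finite group $K\in\var H$ and an $\ell$-deficient subgroup $D\subseteq K'$ with the following property. Any $d$ elements of $D$ lie in a subgroup of $D$ which is an intersection of kernels of morphisms $K\to H$.
\end{proposition}

\begin{proof}
Let $s\ge2$ be the nilpotency class of $H$. In a free group of $\var H$ with finite basis $X$, and for $Y\subseteq X$, let $N_Y$ be the subgroup generated by the iterated commutators in $X\cup X^{-1}$ in which every letter of $Y$ occurs. Letters count as commutators of weight one, so that $N_\varnothing$ is the whole group. The subgroup $N_Y$ is normal, and it is trivial if $|Y|>s$. Let $\delta_x$ be the endomorphism which deletes the letter $x$. It kills the commutators in which $x$ occurs and fixes the others, so
\begin{equation}\label{eq:Higman}
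w\in N_Y\quad\text{implies}\quad w(w\delta_x)^{-1}\in N_{Y\cup\{x\}}.
\end{equation}
This device goes back to Higman, see \cite[Chapter 3]{Neumann}.

Let $\Phi$ be the free group of $\var H$ on $u_1,\dots,u_s$, and put $\cM=N_{\{u_1,\dots,u_s\}}$. This is a non-trivial finite central subgroup of $\Phi$. In every group of $\var H$, each $\mu(u_1,\dots,u_s)\in\cM$ takes central values and is multiplicative in each argument. Choose a prime $p$ dividing $|\cM|$ and a basis $\mu_1,\dots,\mu_r$ of the $\mathbb{F}_p$-space $\{\mu\in\cM:\mu^p=1\}$.

\smallskip\noindent\emph{The group $K$ and the subgroup $D$.}
Put $\rho=2dr+4$ and $N=\ell^{\rho}+1$. Let $I$ consist of $0$ and the pairs $(a,h)$, and let $J$ consist of $0$ and the triples $(a,b,h)$ with $a<b$, where $1\le a,b\le N$ and $1\le h\le\rho$. Let $K$ be the free group of $\var H$ on
\[X=\{x_i:i\in I\}\cup\{y_j:j\in J\}\cup\{t_3,\dots,t_s\},\]
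and abbreviate $t_3,\dots,t_s$ by $\mathbf{t}$. We call the sets $\{x_i,y_j,\mathbf{t}\}$ \emph{blocks}. Let $\Omega$ be the central subgroup of $K$ generated by the $N_Y$ with $Y$ a block. Retracting onto the blocks shows that every element of $\Omega$ is uniquely of the form
\begin{equation}\label{eq:Omega}
\prod_{i,j}\nu_{ij}(x_i,y_j,\mathbf{t}),\qquad\nu_{ij}\in\cM.
\end{equation}
For an $I\times J$ matrix $C$ over $\mathbb{F}_p$, put $\mu_k[C]=\prod_{i,j}\mu_k(x_i,y_j,\mathbf{t})^{C_{ij}}$. For a space $\cC$ of such matrices, let $D(\cC)$ be the subgroup of all products $\prod_k\mu_k[C_k]$ with $C_k\in\cC$. The matrices $C_k$ are determined by the product.

Represent $\mu_1$ by a product of commutators each of which involves $u_1$, and consider the words
\[c=\mu_1(x_0,y_0,\mathbf{t}),\qquad w_{ab}=c\prod_{h=1}^{\rho}\mu_1(x_{ah}x_{bh}^{-1},y_{abh},\mathbf{t})\qquad(1\le a<b\le N).\]
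By multiplicativity, the value of $w_{ab}$ in $K$ is $\mu_1[C_{ab}]$ for some matrix $C_{ab}$. Let $\cC$ be the span of the $C_{ab}$, and put $D=D(\cC)$.

The columns of $C_{ab}$ indexed by $(a,b,1),\dots,(a,b,\rho)$ are linearly independent, and these columns vanish in all the other spanning matrices. Hence every non-zero member of $\cC$ has rank at least $\rho$. The value of $c$ corresponds to a matrix of rank one, so it is not in $D$. Under any assignment of $X$ in a group of order at most $\ell$, two of the $N$ tuples $(x_{a1},\dots,x_{a\rho})$ receive the same value, and then one of the $w_{ab}$ takes the same value as $c$. Thus $D$ is $\ell$-deficient.

\smallskip\noindent\emph{Small subgroups of $D$.}
Any $d$ elements of $D$ lie in $D_0=D(\cC_0)$ for a subspace $\cC_0\subseteq\cC$ of dimension at most $dr$. Suppose that $w\in K$ is killed by every morphism $K\to H$ which kills $D_0$. We show that $w\in D_0$. The free groups of $\var H$ are residually $H$, so $w$ is also killed by every morphism from $K$ to $K$ or to $\Phi$ which kills $D_0$.

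First we prove that $w\in\Omega$. For $Y\subseteq X$ let $w_Y$ be obtained from $w$ by deleting all letters outside $Y$. If $w\notin\Omega$, choose $Y$ minimal with $w_Y\notin\Omega$. Then $w_Y\delta_x\in\Omega$ for all $x\in Y$. Since the deletions preserve $\Omega$, applying \eqref{eq:Higman} successively for all $x\in Y$ gives $w_Y\in N_Y\Omega$. Therefore $|Y|\le s$ and $Y$ is not a block, so $Y$ contains no block. The retraction onto $Y$ then kills $\Omega$, and hence $D_0$, but not $w$. This is a contradiction.

Write $w$ in the form \eqref{eq:Omega}. For integer vectors $\alpha,\beta$, consider the morphism $K\to\Phi$ given by
\[x_i\mapsto u_1^{\alpha_i},\qquad y_j\mapsto u_2^{\beta_j},\qquad t_k\mapsto u_k.\]
It sends $w$ to $\prod_{i,j}\nu_{ij}^{\alpha_i\beta_j}$ and $\mu_k[C]$ to $\mu_k^{C(\alpha,\beta)}$. So the former is trivial whenever all members of $\cC_0$ vanish at $(\alpha,\beta)$ modulo $p$. Taking for $\beta$ a standard basis vector and for $\alpha$ a standard basis vector multiplied by $p$, we get $\nu_{ij}^p=1$ for all $i,j$. Hence $w=\prod_k\mu_k[M_k]$ for certain matrices $M_k$, and each $M_k$ vanishes wherever all members of $\cC_0$ do. Lemma \ref{lem:forms} gives $M_k\in\cC_0$, that is, $w\in D_0$.
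\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
For a finite $F$-inverse monoid $S$ whose maximum group quotient is nilpotent, the following are equivalent:
\begin{enumerate}
\item $S$ satisfies \eqref{A} and \eqref{C};
\item $S$ is finitely based;
\item $S$ is not strongly non-finitely based.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:positive} shows that (1) implies (2), and (2) trivially implies (3). Suppose that (1) fails. We verify the hypothesis of Corollary \ref{cor:criterion}, using Lemma \ref{lem:closure} throughout. In each case we obtain a set $D$ from Proposition \ref{prop:noncoset} or \ref{prop:nilpotent}. Given $Y\subseteq K$ with $|Y|\le d$, we denote by $D_0$ the set with $D\cap Y\subseteq D_0\subseteq D$ provided by that proposition. Thus $D$ and $D_0$ agree on $Y$. Let $U$ and $Z$ be as in Lemma \ref{lem:UZ}.

\smallskip\noindent\emph{Case 1: $G'\not\subseteq U$.}
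The frame $(G,U,U)=(G,V_1,W_{1,1})$ is admissible. Intersect its preimages under the inner automorphisms of $G$, and factor out the core $N$ of $U$. This yields an admissible frame $(H,\{1\},\{1\})$, where $H=G/N$ is nilpotent and non-abelian. Take $K$ and $D$ from Proposition \ref{prop:nilpotent}. The frames $(K,D_0,D_0)$ are admissible, so $(K,D,D)$ is as required.

\smallskip\noindent\emph{Case 2: $G'\subseteq U$ but $G'\not\subseteq Z$.}
The intersection of the frames $(G,V_e,W_{e,e})$ over $e\in E$ is $(G,U,Z)$, and $U$ is normal. Proceeding as before with the core $N$ of $Z$, we obtain an admissible frame $(H,Q,\{1\})$, where $H=G/N$ is nilpotent and non-abelian and $Q=U/N$ contains $H'$. Take $K$ and $D$ from Proposition \ref{prop:nilpotent}, and let $V$ be the intersection of the sets $Q\phi^{-1}$ over all morphisms $\phi\colon K\to H$. Then $D\subseteq K'\subseteq V$, and $(K,V,V)$ is admissible. Intersecting it with the preimages of $(H,Q,\{1\})$ under the morphisms which kill $D_0$, we see that $(K,V,D_0)$ is admissible. So $(K,V,D)$ is as required.

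\smallskip\noindent\emph{Case 3: $G'\subseteq Z$.}
Now \eqref{A} holds, so \eqref{C} fails, and the frames of $S$ descend to $G/G'$. If some $V_f$ is not a subgroup, then it is not a coset, and $(G,V_f,V_f)$ reduces to an admissible frame $(H,C,C)$ with $(H,C)$ minimal. If all $V_f$ are subgroups, then some $W_{f,e}$ contains $1$ without being a subgroup. Restricting to $V_f$ and reducing, we obtain an admissible frame $(H,H,C)$ with $(H,C)$ minimal. Take $K$ and $D$ from Proposition \ref{prop:noncoset}. In the first situation the frames $(K,D_0,D_0)$ are admissible and we use $(K,D,D)$. In the second the frames $(K,K,D_0)$ are admissible and we use $(K,K,D)$.
\end{proof}

Applying the theorem to the submonoids $S_H$ gives a necessary condition which is valid for all groups.

\begin{corollary}\label{cor:necessary}
Let $S$ be any finite $F$-inverse monoid. If \eqref{A} or \eqref{C} fails for some $e\in E$ and some $x,y\in G$ which generate a nilpotent subgroup, then $S$ is strongly non-finitely based.
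\end{corollary}

\section{Applications}\label{sect:applications}

We start with the universal objects.

\begin{corollary}\label{cor:universal}
Let $G$ be a finite $X$-generated group, with $X$ finite and non-empty. If $|G|\le2$, then every finite $F$-inverse monoid with maximum group quotient $G$ is finitely based. If $|G|\ge3$, then $F(G)$, $\BR(G)$ and $P(G)$ are strongly non-finitely based.
\end{corollary}

\begin{proof}
If $|G|\le2$, then $G$ is abelian and each of its subsets containing $1$ is a subgroup, so \eqref{A} and \eqref{C} hold.

If $|G|\ge3$, there are commuting elements $x,y$ with $xy^{-1}\notin\{1,x,y\}$. Namely, take $x=1$ and $y$ of order at least three or, if there is no such element, two distinct involutions. For these, \eqref{C} fails in $F(G)$ and $\BR(G)$ with $e=1$, and in $P(G)$ with $e$ a free generator of the semilattice.
\end{proof}

\begin{corollary}\label{cor:covers}
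For $n\ge3$, every finite $F$-inverse cover of the symmetric inverse monoid $I_n$ is strongly non-finitely based.
\end{corollary}

\begin{proof}
Let $S$ be finite and not strongly non-finitely based, let $s\in S$ and put $g=s\sigma$. By Corollary \ref{cor:necessary}, the submonoid $S_{\langle g\rangle}$ satisfies \eqref{C}. For $e\in E$ and $f=e\cdot{}^{g}e$, the set $W_{f,e}\cap\langle g\rangle$ is therefore a subgroup containing $g$. Hence $e\cdot{}^{g}e\le{}^{g^2}e$, and \eqref{eq:action} gives
\[e\cdot ses^{-1}\cdot s^2s^{-2}\le s^2es^{-2}.\]
This law is inherited by all morphic images of the inverse monoid $S$. It fails in $I_n$ when $s$ is a $3$-cycle and $e$ is the identity mapping on two of the points moved by $s$.
\end{proof}

The next classification places no restriction on the group. Recall that the minimum ideal of a finite $F$-inverse monoid is a group isomorphic to $G$.

\begin{theorem}\label{thm:trivial}
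Let $S$ be a finite $F$-inverse monoid which is not a group and whose subgroups outside the minimum ideal are trivial. Then $S$ is finitely based if and only if all elements outside the minimum ideal are idempotent and all Sylow subgroups of $G$ are abelian.
\end{theorem}

\begin{proof}
Let $o\ne1$ be the least idempotent. Suppose that $S$ is finitely based, and let $1\ne g\in G$. By Corollary \ref{cor:necessary}, the law \eqref{C} holds for $e=1$, $x=1$ and $y=g^{\pm1}$, which gives $m_gm_g^{-1}=m_g^{-1}m_g$. So the non-idempotent element $m_g$ lies in a subgroup, hence in the minimum ideal, and so does every element below it. This proves the first condition. It also shows that ${}^{g}1=o$ for all $g\ne1$. By Corollary \ref{cor:necessary} applied to \eqref{A}, the nilpotent subgroups of $G$ are abelian.

Conversely, assume the two conditions. Then ${}^{g}e=o$ for $g\ne1$, so the frames of $S$ are $(G,G,G)$, $(G,\{1\},\{1\})$ and $(G,\{1\},\varnothing)$. Thus $S$ satisfies $A\vdash c$ if and only if $G$ satisfies the quasi-identity with premises $a=1$ $(a\in A)$ and conclusion $c=1$. Take the rules which correspond to a finite basis of the quasi-identities of $G$ (Theorem \ref{thm:cited}(2)), together with
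\[\{1,x,y\}\vdash xy^{-1},\qquad\{1,x\}\vdash y^{-1}xy,\qquad\{1,x\};\{1\}\vdash x.\]
All of these hold in $S$.

Let $(K,V,W)$ be a frame with $1\in V$ which satisfies them. Then $V$ is a normal subgroup, $K/V$ satisfies all quasi-identities of $G$, and $W$ is $V$ or empty. So the frame satisfies the rules of the first type which hold in $S$. A rule $A;B\vdash c$ holding in $S$ has $B\ne\varnothing$. It is vacuous if $W=\varnothing$, and it follows from \eqref{eq:derived} if $W=V$. Hence the frame is admissible, and we conclude as in the proof of Theorem \ref{thm:positive}.
\end{proof}

\begin{corollary}\label{cor:eight}
Every $F$-inverse monoid with at most seven elements is finitely based. The eight-element monoid $\BR(\mathbb{Z}/3)$ is strongly non-finitely based.
\end{corollary}

\begin{proof}
The second statement is part of Corollary \ref{cor:universal}. Let $|S|\le7$. By Theorem \ref{thm:positive} and Corollary \ref{cor:universal}, we may assume that $S$ is not a group and that $|G|\ge3$. If $G$ is non-abelian, then $S$ is the symmetric group of degree three with a new identity element adjoined, and Theorem \ref{thm:trivial} applies.

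If $G$ is abelian, then \eqref{A} holds. At most three elements lie outside the minimum ideal and the group of units, whereas a $\mathcal{D}$-class with two idempotents has at least four elements. So $S$ is a union of groups and its idempotents are central. Then ${}^{g}e={}^{g}1\cdot e$ and
\[{}^{x}1\cdot{}^{y}1=(m_xm_y^{-1})(m_xm_y^{-1})^{-1}\le{}^{xy^{-1}}1,\]
which gives \eqref{C}.
\end{proof}

\section{Additional remarks}\label{sect:remark}

Adding the operation $a\mapsto\mx{a}$ can both destroy and create a finite basis. For a finite group $G$, let $G^1$ be obtained by adjoining a new identity element. As an inverse monoid, $G^1$ is finitely based: its variety is defined by $xx^{-1}=x^{-1}x$ and the identities $w^2=w$, where $w=1$ runs through a basis of laws of $G$. As an $F$-inverse monoid it is finitely based only if the Sylow subgroups of $G$ are abelian, by Theorem \ref{thm:trivial}. In the other direction, $P(\mathbb{Z}/2)$ on one generator is finitely based by Corollary \ref{cor:universal}. It maps onto $I_2$, which contains the six-element Brandt monoid, so by Sapir's theorem \cite{Sapir} it is not finitely based as a semigroup.

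The words `generated by a finite $F$-inverse monoid' in our negative results cannot be weakened to `locally finite'. Indeed, the $F$-inverse monoids whose maximum group quotient lies in $\var G$ form a finitely based variety for every finite group $G$, and this variety is locally finite by \cite{AKS}.

Theorem \ref{thm:positive} and Corollary \ref{cor:necessary} leave undecided the monoids in which \eqref{A} and \eqref{C} hold over every nilpotent subgroup of $G$, but not over $G$ itself. Theorem \ref{thm:trivial} shows that some of these are finitely based, so Theorem \ref{thm:main} does not extend verbatim to all groups. Their classification remains open.

\end{document}
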